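\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title[The classical limit beyond the Ehrenfest time]{On the classical limit of quantum mechanics beyond the Ehrenfest time}
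\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 81Q20; Secondary 81S30, 81Q50}
\keywords{Classical limit, Hepp's method, Ehrenfest time, Egorov's theorem}

\begin{abstract}
Driver and Tong found the classical limit of correlation functions of polynomial observables, for fixed times and one degree of freedom. We study how long the classical description lasts. Let $\lambda_0$ be the maximal expansion rate of the classical flow on the energy shell. For any number $n$ of degrees of freedom, we show that the quantum correlation functions agree with the classical ones, averaged over the initial Wigner function, up to time $(\frac56-\varepsilon)\lambda_0^{-1}|\log\hbar|$. The long time Egorov theorem gives the constant $\frac23$. The constant $\frac56$ is optimal for $n\geq3$. For $n=1$ the agreement holds on time windows of length $(1-\varepsilon)\lambda_0^{-1}|\log\hbar|$, and this constant is optimal as well.
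\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hepp \cite{He} showed that a quantum state concentrated near a point of phase space follows the classical trajectory through that point as $\hbar\downarrow0$, with fluctuations governed by the linearized flow. Driver and Tong \cite{DT} extended this to non-commutative polynomials in the position and momentum operators at several fixed times.

Suppose now that the times grow as $\hbar\downarrow0$. If the flow expands at rate $\lambda_0$, the state may reach macroscopic size at the Ehrenfest time $\frac12\lambda_0^{-1}|\log\hbar|$, after which no single trajectory describes it. It may still be described by an ensemble of classical trajectories. This paper extends the theorem of \cite{DT} up to the Ehrenfest time, and then finds how much longer the ensemble description can be guaranteed. We begin with the notation needed to state the results.

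\subsection{Basic Setup}

Let $\cS$ be the Schwartz space in $L^2(\R^n)$ and let $Z=(x,-i\partial_x)$. As in \cite{DT}, the position and momentum operators are $Z_\hbar=(q_\hbar,p_\hbar):=\sqrt\hbar Z$. Polynomials in $Z_\hbar$ are the same as polynomials in the annihilation operators $(q_\hbar+ip_\hbar)/\sqrt2$ and their adjoints. Let $\cN=\frac12(|x|^2-\Delta-n)$ be the number operator, $\|\varphi\|_k:=\|(1+\cN)^k\varphi\|$, and $\langle B\rangle_\varphi:=\langle B\varphi,\varphi\rangle$.

Let $H$ be a symmetric non-commutative polynomial in $2n$ self-adjoint indeterminates. Its \textbf{symbol} $h$ is the real polynomial in $z=(q,p)\in\R^{2n}$ obtained by letting the indeterminates commute. We write $\Phi_t$ for the Hamiltonian flow of $h$.

\begin{assumption}\label{ass}
There are $c,C>0$ and $\hbar_0\in(0,1]$ such that:
\begin{enumerate}
\item $|h(z)|\geq c|z|^c-C$ for all $z$.
\item For $0<\hbar<\hbar_0$, $H_\hbar$ is a self-adjoint extension of $H(Z_\hbar)|_{\cS}$. For each $k\in\mathbb N$ there are $m$ and $C_k$, independent of $\hbar$, with
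\[
\|e^{-itH_\hbar/\hbar}\varphi\|_k\leq C_k\hbar^{-m}e^{m|t|}\|\varphi\|_m\quad\text{for all }t\in\R,\ \varphi\in\cS.
\]
\end{enumerate}
\end{assumption}

\begin{remark}\label{rem.DT}
Item 2 holds if, for all $k$,
\begin{equation}\label{e.dom}
\|(1+\hbar\cN)^k\varphi\|\leq C_k\|(H_\hbar+i)^k\varphi\|\quad\text{for }\varphi\in D(H_\hbar^k).
\end{equation}
Indeed, the right side is conserved by the evolution and is at most $C\|\varphi\|_{k\deg H}$. The hypothesis of \cite{DT} is the form inequality $(\hbar\cN)^\beta\preceq C_\beta(H_\hbar+C)^\beta$ for all $\beta\geq0$. With $\beta=2k$ it gives Eq.~\eqref{e.dom}. With $\beta=1$, tested on coherent states, it gives item 1. So every Hamiltonian allowed in \cite{DT} is allowed here.
\end{remark}

\begin{notation}
Fix $z_0\in\R^{2n}$ and a unit vector $\psi\in\cS$. Let $U_\hbar(z_0)$ be the Weyl operator with $U_\hbar(z_0)^*Z_\hbar U_\hbar(z_0)=Z_\hbar+z_0$, and put
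\[
\psi_\hbar:=U_\hbar(z_0)\psi,\qquad z(t):=\Phi_t(z_0),\qquad S(t):=D\Phi_t(z_0).
\]
For an operator $B$ let $B(t):=e^{itH_\hbar/\hbar}Be^{-itH_\hbar/\hbar}$. We write $f^w$ for the Weyl quantization of $f$ with $\hbar=1$. The \textbf{Wigner function} $W_\psi$ is the real Schwartz function with $\langle f^w\rangle_\psi=\int fW_\psi$.
\end{notation}

\begin{definition}[Expansion rate]
Let $E=h(z_0)$ and let $\Sigma=\{h=E\}$, which is compact. The \textbf{maximal expansion rate} is
\[
\lambda_0:=\lim_{t\to\infty}\frac1t\log\sup_{z\in\Sigma}\|D\Phi_t(z)\|\in[0,\infty).
\]
The limit exists by subadditivity.
\end{definition}

\begin{definition}[Correlation functions]
Let $\bt=(t_1,\dots,t_k)\in\R^k$ and let $P$ be a non-commutative polynomial in $k$ blocks of $2n$ indeterminates. The \textbf{quantum} and \textbf{classical correlation functions} are
\begin{align*}
\cQ_\hbar(P,\bt)&:=\big\langle P\big(\{Z_\hbar(t_i)\}_{i=1}^k\big)\big\rangle_{\psi_\hbar},\\
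\cC_\hbar(P,\bt)&:=\int P\big(\{\Phi_{t_i}(z_0+\sqrt\hbar w)\}_{i=1}^k\big)W_\psi(w)\,dw.
\end{align*}
Let $T:=\max_i|t_i|$, and let $\ell$ be the length of the smallest interval containing $0,t_1,\dots,t_k$. Let $p_{\min}$ be the least degree of a non-constant monomial of $P$.
\end{definition}

The times need not be ordered or distinct. In physics $\cC_\hbar$ is called the truncated Wigner approximation.

\subsection{Main results}

The three theorems below are proved in Section \ref{sec.proofs}.

\begin{theorem}\label{thm.main}
Let $n\geq1$, let Assumption \ref{ass} hold, and let $\lambda>\lambda_0$. There is $C=C(H,E,\lambda,\psi,P)$ such that the following hold for all $0<\hbar<\hbar_0$, $z_0\in\Sigma$ and $\bt\in\R^k$.
\begin{enumerate}
\item If $\hbar e^{\lambda\ell}+\hbar^{5/4}e^{3\lambda T/2}\leq1$, then
\begin{equation}\label{e.main}
|\cQ_\hbar(P,\bt)-\cC_\hbar(P,\bt)|\leq C\big(\hbar e^{\lambda\ell}+\hbar^{5/4}e^{3\lambda T/2}\big).
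\end{equation}
\item If $\sqrt\hbar e^{\lambda T}\leq1$, then
\begin{equation}\label{e.fluct}
\Big|\big\langle P(\{Z_\hbar(t_i)-z(t_i)\})\big\rangle_{\psi_\hbar}-\big\langle P(\{\sqrt\hbar S(t_i)Z\})\big\rangle_\psi\Big|\leq C\big(\sqrt\hbar e^{\lambda T}\big)^{p_{\min}+1}.
\end{equation}
\end{enumerate}
\end{theorem}

For $n=1$ and fixed times, Eq.~\eqref{e.fluct} is the main theorem of \cite{DT}. For non-negative times $\ell=T$, so taking $\lambda$ close to $\lambda_0$ in Eq.~\eqref{e.main} gives the following.

\begin{corollary}\label{cor}
If $\lambda_0>0$ and $\gamma<\frac56$, there is $c>0$ such that $\cQ_\hbar(P,\bt)=\cC_\hbar(P,\bt)+O(\hbar^c)$ uniformly for $t_1,\dots,t_k\in[0,\gamma\lambda_0^{-1}|\log\hbar|]$.
\end{corollary}

With one degree of freedom, which is the setting of \cite{DT}, the constant $\frac56$ can be raised to $1$.

\begin{theorem}\label{thm.one}
Let $n=1$, let Assumption \ref{ass} hold, fix any $z_0\in\R^2$, and let $\lambda>\lambda_0$. There are $c,C>0$ such that
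\[
|\cQ_\hbar(P,\bt)-\cC_\hbar(P,\bt)|\leq C\hbar^c\quad\text{whenever }0<\hbar<\hbar_0\text{ and }\hbar e^{\lambda\ell}\leq1.
\]
\end{theorem}

Neither constant can be improved.

\begin{theorem}\label{thm.sharp}
\leavevmode
\begin{enumerate}
\item Let $n\geq3$ and $\gamma>\frac56$. There are an $H$ satisfying Assumption \ref{ass}, a point $z_0$ with $\lambda_0>0$, and a sequence $\hbar_j\downarrow0$ with the following property. For every unit vector $\psi\in\cS$ there are times $0\leq t_j\leq\gamma\lambda_0^{-1}|\log\hbar_j|$ such that
\[
\liminf_{j\to\infty}\big(\cC_{\hbar_j}(p_1^3,t_j)-\cQ_{\hbar_j}(p_1^3,t_j)\big)>0.
\]
\item Let $n=1$. There are an $H$ satisfying Assumption \ref{ass} and a point $z_0$ with $\lambda_0=1$ with the following property. For every odd unit vector $\psi\in\cS$ there are a polynomial $P$ and times $\bt_\hbar=(t_\hbar,-t_\hbar)$ with $\ell\leq|\log\hbar|$ such that
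\[
\liminf_{\hbar\downarrow0}\big(\cQ_\hbar(P,\bt_\hbar)-\cC_\hbar(P,\bt_\hbar)\big)>0.
\]
\end{enumerate}
\end{theorem}

For $n=2$ the constant $\frac56$ is optimal among estimates that are uniform in $z_0\in\Sigma$, see Remark \ref{rem.two}. We do not know whether it is optimal for $n=2$ and fixed $z_0$.

\subsection{Comparison with earlier work}

In this subsection time is measured in units of $\lambda_0^{-1}|\log\hbar|$. [Some of the cited papers use an upper bound for $\lambda_0$ in its place.]

The results of \cite{He,DT} concern fixed times. Combescure and Robert \cite{CR} and Hagedorn and Joye \cite{HJ} expand the evolved state in norm up to time $\frac16$. Schubert, Vallejos and Toscano \cite{SVT} and Taboada \cite{Ta} describe it on the Ehrenfest scale under additional dynamical hypotheses. De Bi\`evre and Robert \cite{DR} do so for a state placed at the top of a one dimensional barrier.

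For observables, following Bambusi, Graffi and Paul \cite{BGP}, Bouzouina and Robert \cite{BR} control the remainder in Egorov's theorem up to time $\frac23$. Bouclet and De Bi\`evre \cite{BD} adapted this to perturbed cat maps and used it to follow coherent state expectations up to the same time. To our knowledge, $\frac23$ was the longest range available without hypotheses on the dynamics. Special systems allow more, as in Faure's trace formula for hyperbolic maps \cite{Fa} and the estimates for integrable systems in \cite{BR}. When $\lambda_0=0$ our theorems cover every multiple of $|\log\hbar|$, but we do not address times that are powers of $\hbar^{-1}$.

Our gain comes from running the expansion of \cite{BR} twice: in $L^\infty$ on the observable for time $\frac23$, and in $L^1$ on the Wigner function for time $\frac16$. Centering a product of evolved observables at the middle of its time window is a known device, used for instance by Anantharaman and Nonnenmacher \cite{AN}. Equation \eqref{e.fluct} is a fairly direct consequence of the method of \cite{BR} once the observables have been truncated. The principal new statements are Eq.~\eqref{e.main} and Theorems \ref{thm.one} and \ref{thm.sharp}.

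The mechanism behind item 1 of Theorem \ref{thm.sharp} is due to Hern\'andez, Ranard and Riedel \cite{HRR}. In a study of decoherence thresholds they stretch a Gaussian for time $\frac16$, apply a cubic kick, and stretch the conjugate direction for time $\frac23$. They analyze the first step on the state and the last on the observable, and find a discrepancy of order one, visible in $p^3$. Their Hamiltonian is time dependent, with a schedule that depends on $\hbar$, and they remark that a clock would make it autonomous. What we add is a single autonomous confining polynomial and a single initial point, both independent of $\hbar$, with $\lambda_0$ controlled on the whole energy shell. Corollary \ref{cor} shows that no Hamiltonian in our class produces a discrepancy with a smaller time constant than theirs.

\section{Background and Setup}

Throughout Sections 2--4 we impose Assumption \ref{ass} and fix $\lambda>\lambda_0$. We take $\hbar$ small, and all times are $O(|\log\hbar|)$. Constants do not depend on $\hbar$, on the times, or on $z_0\in\Sigma$. The symbol $O(\hbar^\infty)$ means $O(\hbar^N)$ for every $N$.

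\subsection{Classical Setup}

We use the bracket $\{f,g\}=\partial_qf\cdot\partial_pg-\partial_pf\cdot\partial_qg$ and write Hamilton's equations as $\dot z=J\nabla h(z)$. Conservation of energy and Assumption \ref{ass} give
\begin{equation}\label{e.poly}
\sup_t|\Phi_t(z)|\leq C(1+|z|)^C.
\end{equation}

\begin{lemma}\label{lem.flow}
There is $\delta_0>0$ such that, on the compact invariant set $\Omega:=\{|h-E|\leq\delta_0\}$, we have $|\partial^\alpha\Phi_t|\leq C_\alpha e^{\lambda|\alpha||t|}$ for all $t$ and $\alpha$.
\end{lemma}

\begin{proof}
Choose $t_0>0$ with $\|D\Phi_{t_0}\|<e^{\lambda t_0}$ on $\Sigma$. By compactness this persists on $\Omega$ if $\delta_0$ is small, and the chain rule gives the case $|\alpha|=1$, $t\geq0$. Negative times follow because a symplectic matrix and its inverse have the same norm. For $|\alpha|\geq2$, differentiating Hamilton's equations gives
\[
\partial^\alpha\Phi_t=\int_0^tD\Phi_{t-s}(\Phi_s)\,r_\alpha(s)\,ds,
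\]
where $r_\alpha(s)$ is a bounded combination of products of lower derivatives of $\Phi_s$, of total order $|\alpha|$. By induction $|r_\alpha(s)|\leq Ce^{\lambda|\alpha||s|}$, and integration gives the claim.
\end{proof}

\begin{notation}
For $\nu\in\{1,\infty\}$ and $\mu\geq1$ we write $f=O^\nu_\mu(r)$ if $f$ is smooth, supported in $\Omega$, and $\|\partial^\alpha f\|_{L^\nu}\leq C_\alpha r\mu^{|\alpha|}$ for all $\alpha$. We set
\[
\omega(\mu):=\hbar\mu+\hbar^2\mu^3,\qquad \rho(z):=\hbar^{-n}W_\psi\big((z-z_0)/\sqrt\hbar\big).
\]
A \textbf{cutoff} is a real smooth function $\chi$ of $h$, independent of $\hbar$, that is supported in $\Omega$ and equals $1$ near $\Sigma$.
\end{notation}

For any cutoff, $\chi\rho=O^1_{\hbar^{-1/2}}(1)$, and $(1-\chi)\rho=O(\hbar^\infty)$ in every Schwartz seminorm. Since $\Phi_t$ preserves volume, Lemma \ref{lem.flow} and the chain rule give
\begin{equation}\label{e.comp}
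f=O^\nu_\mu(r)\quad\Longrightarrow\quad f\circ\Phi_t=O^\nu_{\mu e^{\lambda|t|}}(r).
\end{equation}

\subsection{Quantum Mechanical Setup}

Let
\[
\Op(f):=f(\sqrt\hbar\,\cdot)^w=(2\pi)^{-2n}\int\hat f(\zeta)e^{i\zeta\cdot Z_\hbar}d\zeta,\qquad\cT(f):=(2\pi\hbar)^n\Op(f).
\]
Then $\|\Op(f)\|\leq C\|\hat f\|_{L^1}$, and $\cT(\rho)$ is the projection onto $\psi_\hbar$. We use three standard facts from \cite[Chapters 7 and 9]{DS} and \cite[Chapter 4]{Zw}.

First, for Schwartz functions $F$ and $f$,
\begin{equation}\label{e.trace}
\tr\big(\Op(F)\cT(f)\big)=\int Ff,\qquad\|\cT(f)\|_{\tr}\leq C\sum_{|\alpha|\leq2n+1}\hbar^{|\alpha|/2}\|\partial^\alpha f\|_{L^1}.
\end{equation}

Second, if $|\partial^\alpha G(w)|\leq C_\alpha(1+|w|)^2$ for all $\alpha$, then $G^w:\cS\to\cS$ is continuous, with bounds depending only on the $C_\alpha$.

Third, there is the Moyal expansion $\Op(f)\Op(g)\sim\sum_l\hbar^l\Op(B_l(f,g))$. Here $B_l$ is a constant coefficient bilinear expression with exactly $l$ derivatives on each argument, $B_0=fg$, $B_1=\frac i2\{f,g\}$, and $B_l(g,f)=(-1)^lB_l(f,g)$. The expansion is finite and exact if one factor is a polynomial. For $f,g=O^\infty_\mu(1)$, Taylor expansion of the phase in the Weyl relations gives
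\begin{equation}\label{e.moyal}
\begin{split}
\Big\|\Op(f)\Op(g)-\sum_{l<L}\hbar^l\Op(B_l(f,g))\Big\|&\leq C\hbar^L\big\||\zeta|^L\hat f\big\|_{L^1}\big\||\zeta|^L\hat g\big\|_{L^1}\\
&\leq C(\hbar\mu^2)^L\mu^{4n+2}.
\end{split}
\end{equation}

In particular $H(Z_\hbar)=\Op(\sum_j\hbar^jh_j)$, a finite sum of real polynomials with $h_0=h$. For $f\in C_c^\infty$ we therefore have
\begin{equation}\label{e.comm}
\frac i\hbar[H_\hbar,\Op(f)]=\Op(\{f,h\}+Rf),
\end{equation}
where $Rf$ is the finite sum of the terms $2i\hbar^{j+l-1}B_l(h_j,f)$ with $l$ odd and $(j,l)\neq(0,1)$. Hence
\begin{equation}\label{e.R}
f=O^\nu_\mu(r)\ \text{ and }\ \hbar\mu\leq1\quad\Longrightarrow\quad Rf=O^\nu_\mu(r\,\omega(\mu)).
\end{equation}
For a smooth path $f_s$ in $C^\infty_c$, the operators $\Op(f_s)$ have Schwartz kernels. Differentiating $\Op(f_s)(t-s)$ in $s$ thus gives Duhamel's formula
\begin{equation}\label{e.duh}
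\Op(f_0)(t)-\Op(f_t)=\int_0^t\Op\big(\{f_s,h\}+Rf_s-\partial_sf_s\big)(t-s)\,ds.
\end{equation}

\section{Truncated Observables}

The next result removes the unboundedness of the observables.

\begin{proposition}\label{pro.trunc}
Let $f_1,\dots,f_k$ be polynomials and let $\chi$ be a cutoff. Then
\begin{align*}
\big\langle\Op(f_1)(t_1)\cdots\Op(f_k)(t_k)\big\rangle_{\psi_\hbar}&=\big\langle\Op(\chi f_1)(t_1)\cdots\Op(\chi f_k)(t_k)\big\rangle_{\psi_\hbar}+O(\hbar^\infty),\\
\int\rho\prod_if_i\circ\Phi_{t_i}&=\int\rho\prod_i(\chi f_i)\circ\Phi_{t_i}+O(\hbar^\infty).
\end{align*}
\end{proposition}

\begin{proof}
The second identity follows from $\chi\circ\Phi_t=\chi$ and Eq.~\eqref{e.poly}.

Call a family $\varphi=\varphi_\hbar\in\cS$ \emph{tempered} if each $\|\varphi\|_m$ is bounded by a power of $\hbar^{-1}$, and \emph{negligible} if each $\|\varphi\|_m$ is $O(\hbar^\infty)$. Since $\|\varphi\|_m^2\leq\|\varphi\|\|\varphi\|_{2m}$, a tempered family with $\|\varphi\|=O(\hbar^\infty)$ is negligible. Both classes are preserved by polynomials in $Z_\hbar$ and, by Assumption \ref{ass}, by the propagator. They are also preserved by $\Op(f)$ for $f\in C_c^\infty$, whose iterated commutators with $Z$ are bounded.

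Call a tempered family \emph{localized} if $(1-\Op(\chi))\varphi$ is negligible for every cutoff $\chi$. The family $\psi_\hbar$ is tempered. By Eq.~\eqref{e.moyal}, $\|(1-\Op(\chi))\psi_\hbar\|^2=\int g\rho+O(\hbar^N)$ with $g$ bounded and vanishing near $\Sigma$. So $\psi_\hbar$ is localized.

Let $\varphi$ be localized. Given $\chi$, choose a cutoff $\chi'$ with $\chi=1$ near $\operatorname{supp}\chi'$. Up to a negligible family, $\varphi=\Op(\chi')\varphi$. If $f$ is a polynomial or lies in $C_c^\infty$, the Moyal expansion gives, in operator norm,
\[
(1-\Op(\chi))\Op(f)\Op(\chi')=O(\hbar^\infty),\qquad\Op(f-\chi f)\Op(\chi')=O(\hbar^\infty).
\]
So $\Op(f)\varphi$ is localized, and it differs negligibly from $\Op(\chi f)\varphi$.

Next let $\varphi_t=e^{-itH_\hbar/\hbar}\varphi$. We have $\{\chi,h\}=0$, while $R\chi=O^\infty_1(\hbar)$ vanishes near $\operatorname{supp}\chi'$. By Eqs.~\eqref{e.comm} and \eqref{e.moyal},
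\begin{align*}
\|(1-\Op(\chi))\varphi_t\|&\leq O(\hbar^\infty)+|t|\sup_{|s|\leq|t|}\|\Op(R\chi)\varphi_s\|\\
&\leq O(\hbar^\infty)+C\hbar|t|\sup_{|s|\leq|t|}\|(1-\Op(\chi'))\varphi_s\|.
\end{align*}
Iterating with successively smaller cutoffs shows that $\varphi_t$ is localized.

Now replace $\Op(f_i)$ by $\Op(\chi f_i)$ one factor at a time. Each factor acts on a localized family, so each replacement produces a negligible error, which stays negligible under the factors to its left.
\end{proof}

\section{Bounds on the Quantum Evolution}

\subsection{Evolving both the observable and the state}

For $\nu=\infty$ the next lemma is a form of the long time Egorov theorem of \cite{BR}. The same proof works for $\nu=1$.

\begin{lemma}\label{lem.egorov}
Let $f=O^\nu_\mu(1)$ and $\mu_t=\mu e^{\lambda|t|}$. Suppose that $\omega(\mu_t)=O(\hbar^c)$ for some $c>0$. Then for each $N$ there is $\tilde f=O^\nu_{\mu_t}(\omega(\mu_t))$ such that
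\[
\|\Op(f)(t)-\Op(f\circ\Phi_t+\tilde f)\|_{\tr}=O(\hbar^N).
\]
\end{lemma}

\begin{proof}
We take $t\geq0$, the other case being the same. For $0\leq s\leq t$ define
\[
f^0_s=f\circ\Phi_s,\qquad f^{j+1}_s=\int_0^s(Rf^j_\sigma)\circ\Phi_{s-\sigma}\,d\sigma.
\]
We have $\omega(\mu_\sigma)\leq e^{-\lambda(s-\sigma)}\omega(\mu_s)$. So Eqs.~\eqref{e.comp} and \eqref{e.R} give $f^j_s=O^\nu_{\mu_s}(\omega(\mu_s)^j)$ by induction on $j$.

Apply Eq.~\eqref{e.duh} to $f_s=\sum_{j\leq L}f^j_s$. The symbol in the integrand telescopes to $Rf^L_s$. Since $\mu_t\leq\hbar^{-1}$, Eq.~\eqref{e.trace} bounds the trace norm of the integral by $C\hbar^{-3n-1}\omega(\mu_t)^{L+1}$. Take $L$ large and $\tilde f=\sum_{j=1}^Lf^j_t$.
\end{proof}

\begin{remark}\label{rem.short}
For $|t|\leq1$ this proof applies to any polynomial Hamiltonian with a self-adjoint extension and a complete flow, and to symbols supported in any fixed compact set.
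\end{remark}

\begin{proposition}\label{pro.split}
Let $F=O^\infty_\mu(1)$ and $0\leq s\leq t$. Put
\[
\omega_1=\omega(\mu e^{\lambda(t-s)}),\qquad\omega_2=\omega(\hbar^{-1/2}e^{\lambda s}).
\]
If $\omega_1+\omega_2=O(\hbar^c)$ for some $c>0$, then
\[
\langle\Op(F)(t)\rangle_{\psi_\hbar}=\int(F\circ\Phi_t)\rho+O(\omega_1+\omega_2).
\]
If $s=0$, the error is $O(\omega_1)$.
\end{proposition}

\begin{proof}
By cyclicity of the trace,
\[
\langle\Op(F)(t)\rangle_{\psi_\hbar}=\tr\big(\Op(F)(t-s)\cdot\cT(\chi\rho)(-s)\big)+O(\hbar^\infty).
\]
Apply Lemma \ref{lem.egorov} to the first factor with $\nu=\infty$, and to the second with $\nu=1$. All operators involved have norms bounded by a fixed power of $\hbar^{-1}$, so the remainders contribute $O(\hbar)$ if $N$ is large. By Eq.~\eqref{e.trace}, what is left is
\[
\int\big(F\circ\Phi_{t-s}+\tilde F\big)\big((\chi\rho)\circ\Phi_{-s}+\tilde\rho\big),\qquad\|\tilde F\|_{L^\infty}\leq C\omega_1,\quad\|\tilde\rho\|_{L^1}\leq C\omega_2.
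\]
We may take $\tilde\rho=0$ if $s=0$. The claim follows because $\|F\|_{L^\infty}$ and $\|\rho\|_{L^1}$ are bounded and $\Phi_s$ preserves volume.
\end{proof}

The next lemma reduces several times to one.

\begin{lemma}\label{lem.product}
Let $f_1,\dots,f_k=O^\infty_1(1)$. Let $t_*$ be the midpoint of an interval of length $\ell$ containing $t_1,\dots,t_k$, and put $\mu=e^{\lambda\ell/2}$. Suppose that $\hbar\mu^2=O(\hbar^c)$ for some $c>0$. Then for each $N$ there is $F=O^\infty_\mu(1)$, with $\|\Op(F)\|\leq C$, such that
\begin{align*}
B&:=\Op(f_1)(t_1)\cdots\Op(f_k)(t_k)=\Op(F)(t_*)+O(\hbar^N)&&\text{in operator norm},\\
B^{\mathrm{cl}}&:=\textstyle\prod_if_i\circ\Phi_{t_i}=F\circ\Phi_{t_*}+O(\hbar\mu^2)&&\text{in }L^\infty.
\end{align*}
\end{lemma}

\begin{proof}
We have $|t_i-t_*|\leq\ell/2$ and $\omega(\mu)\leq2\hbar\mu^2$. By Lemma \ref{lem.egorov}, up to $O(\hbar^N)$, the operator $\Op(f_i)(t_i-t_*)$ has symbol $f_i\circ\Phi_{t_i-t_*}+O^\infty_\mu(\hbar\mu^2)$. Multiplying these operators with Eq.~\eqref{e.moyal} gives $B(-t_*)=\Op(F)+O(\hbar^N)$, where
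\[
F=\prod_if_i\circ\Phi_{t_i-t_*}+O^\infty_\mu(\hbar\mu^2).
\]
The bound on $\Op(F)$ follows from $\|B\|\leq\prod_i\|\Op(f_i)\|\leq C$.
\end{proof}

\subsection{Hepp's method with a cubic term}

Let $\Psi_t(w)=z(t)+\sqrt\hbar S(t)w$. We write $w=(u,v,w')$, where $u$ and $v$ are the first position and the first momentum. Let $K_t$ be the sum of the terms of degree at least three in the polynomial $\hbar^{-1}h\circ\Psi_t$. Let $K_t'$ be the non-constant part of $\sum_{j\geq1}\hbar^{j-1}h_j\circ\Psi_t$. For a polynomial $r$, let $|r|$ be the sum of the absolute values of its coefficients.

\begin{lemma}\label{lem.hepp}
Let $g:[0,t]\to[0,1]$ be $C^1$ with $g(0)=0$. Write $K_s=-\frac13\dot g(s)u^3+r_s$ and let $\Delta=\int_0^t(|r_s|+|K'_s|)\,ds$. Put
\[
\varphi_s=e^{ig(s)x_1^3/3}\psi,\qquad\widetilde W_s(w)=W_\psi(u,v-g(s)u^2,w').
\]
Then for all $F\in C_c^\infty$,
\begin{align*}
\Big|\langle\Op(F)(t)\rangle_{\psi_\hbar}-\int(F\circ\Psi_t)W_{\varphi_t}\Big|&\leq C\Delta\|\Op(F)\|,\\
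\Big|\int(F\circ\Phi_t)\rho-\int(F\circ\Psi_t)\widetilde W_t\Big|&\leq C\Delta\|F\|_{L^\infty},
\end{align*}
where $C$ depends only on $\psi$ and $\deg H$. This requires only that $H_\hbar$ be a self-adjoint extension of $H(Z_\hbar)|_\cS$ and that $\Phi$ be complete.
\end{lemma}

\begin{proof}
Quantize the second order Taylor polynomial of $h$ at $z(s)$, plus the constant $\sum_{j\geq1}\hbar^jh_j(z(s))$. Let $V(s)$ be the evolution generated by this quadratic Hamiltonian, with $V(0)=U_\hbar(z_0)$. It is a product of a phase, a Weyl operator and a metaplectic operator. It preserves $\cS$, and $V(s)^*\Op(f)V(s)=(f\circ\Psi_s)^w$. As in \cite{He,DT}, it follows that
\[
(i\partial_s-\hbar^{-1}H_\hbar)V(s)\varphi_s=V(s)\big(i\partial_s-(K_s+K_s')^w\big)\varphi_s=-V(s)(r_s+K_s')^w\varphi_s.
\]
The $\varphi_s$ are bounded in $\cS$. Hence $\|e^{-itH_\hbar/\hbar}\psi_\hbar-V(t)\varphi_t\|\leq C\Delta$, which gives the first bound.

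The maps $\Psi_s^{-1}\circ\Phi_s\circ\Psi_0$ form the Hamiltonian flow of $K_s$. So $W_s:=\hbar^n\rho\circ\Phi_{-s}\circ\Psi_s$ solves $\partial_sW_s+\{W_s,K_s\}=0$. On the other hand $\partial_s\widetilde W_s+\{\widetilde W_s,K_s\}=\{\widetilde W_s,r_s\}$, and $W_0=\widetilde W_0$. Since the flow preserves volume, $\|W_t-\widetilde W_t\|_{L^1}\leq C\Delta$. This gives the second bound.
\end{proof}

\section{A Key Family of Hamiltonians}

This section constructs the examples for Theorem \ref{thm.sharp}. Given a real polynomial $h$, we let $H$ be its symmetrization, so that $H(Z_\hbar)=\Op(h)$.

\begin{lemma}\label{lem.ell}
Suppose that $h+C\geq c(1+|z|^2)$ and $|\partial^\alpha h|\leq C_\alpha(h+C)$ for all $\alpha$. Then Assumption \ref{ass} holds, and so does Eq.~\eqref{e.dom}.
\end{lemma}

\begin{proof}
By Taylor's formula $\mathfrak m=h+C$ is an order function, and $h+i$ is elliptic in the symbol class $S(\mathfrak m)$. By \cite[Chapter 8]{DS}, for small $\hbar$ the operator $\Op(h)$ is essentially self-adjoint on $\cS$, and $(H_\hbar+i)^{-1}$ has a symbol bounded in $S(\mathfrak m^{-1})$. So $(1+\hbar\cN)^k(H_\hbar+i)^{-k}$ has a symbol bounded in $S(1)$, and is uniformly bounded on $L^2$. Now use Remark \ref{rem.DT}.
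\end{proof}

To control the expansion rate we use the bound
\begin{equation}\label{e.lognorm}
\lambda_0\leq\sup_\Sigma\|\operatorname{Sym}(Jh'')\|,
\end{equation}
where $\operatorname{Sym}$ denotes the symmetric part. It follows by differentiating $|D\Phi_t\,\xi|^2$ in $t$.

\begin{lemma}\label{lem.cassini}
For constants $b$ and $M$, let $k(q,p)=bqp+\frac M4(q^2+p^2)^2$ on $\R^2$. Then $\|\operatorname{Sym}(Jk'')\|^2=b^2+4Mk$.
\end{lemma}

\begin{proof}
The left side is $k_{qp}^2+\frac14(k_{pp}-k_{qq})^2=(b+2Mqp)^2+M^2(p^2-q^2)^2$, which expands to the right side.
\end{proof}

Now let $n\geq3$. Write $(q,p)$ for $(q_1,p_1)$, and $Y$ for the remaining variables. The variables $Y$ will act as a clock that reverses the direction of stretching after longer and longer intervals.

\begin{proposition}\label{pro.example}
For each small $\varepsilon>0$ there is a polynomial
\begin{equation}\label{e.h}
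h=b(q_2)\,qp+\tfrac M4(q^2+p^2)^2-\tfrac13q^3+\kappa G(Y)
\end{equation}
satisfying the hypotheses of Lemma \ref{lem.ell}, a point $z_0\in\Sigma=\{h=0\}$ whose orbit lies in $\{q=p=0\}$, and a sequence $\tau_j\to\infty$, with the following properties.
\begin{enumerate}
\item $0<\lambda_0\leq1+3\varepsilon$, and $\kappa\|G''\|\leq\varepsilon$ on $\Sigma$.
\item The function $\beta(t)=\int_0^tb(q_2(s))\,ds$, taken along the orbit of $z_0$, satisfies
\begin{equation}\label{e.tent}
\big|\beta(t)-(\tau_j-|t-\tau_j|)\big|\leq3\varepsilon\tau_j\ \text{ on }[0,6\tau_j],\qquad\dot\beta\leq-\tfrac12\ \text{ on }[3\tau_j,6\tau_j].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Choice of $h$.} Let $\delta=1/|\log\varepsilon|\leq1$ and $y(\sigma)=-\sin(\delta\log\sigma)$. On $[\varepsilon,6]$, $y(\sigma)$ has the sign of $1-\sigma$. By Weierstrass' theorem there is a polynomial $b$, with $|b|\leq1$ on $[-3,3]$, such that
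\begin{equation}\label{e.b}
\int_\varepsilon^6|b(y(\sigma))-\operatorname{sgn}(1-\sigma)|\,d\sigma<\varepsilon,\qquad b(y(\sigma))<-\tfrac12\ \text{ on }[3,6].
\end{equation}
Put $I=\frac12(q_2^2+p_2^2-1)$, $\kappa=\varepsilon/M$ with $M\geq1$, and
\[
G=\delta q_3I+I^{2L}+\tfrac12(p_3^2-q_3^4+q_3^6)+\sum_{i\geq4}(q_i^2+p_i^2).
\]
From $2|q_3I|\leq q_3^2+1+I^{2L}$ and $q_3^6-q_3^4-q_3^2\geq-1$ we get $G\geq\frac12I^{2L}-1$. When $|q_2|\geq3$ we have $I\geq|q_2|$. So we may fix an integer $L>\deg b$, independent of $M$, such that
\begin{equation}\label{e.wall}
\varepsilon G>\tfrac12b(q_2)^2+6\quad\text{whenever }|q_2|\geq3.
\end{equation}

Give $q,p$ weight $\frac14$, give $q_2,p_2$ weight $\frac1{4L}$, give $q_3$ weight $\frac16$, and give all other variables weight $\frac12$. The part of $h$ of weight one is positive away from the origin, and all other monomials have smaller weight. So the hypotheses of Lemma \ref{lem.ell} hold.

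\emph{The expansion rate.} Let $r^2=M(q^2+p^2)$. On $\Sigma$,
\[
0=Mh\geq\tfrac14r^4-\tfrac12|b|r^2-\tfrac13r^3+\varepsilon G\geq\tfrac1{16}r^4+\varepsilon G-\tfrac12b^2-6.
\]
By Eq.~\eqref{e.wall}, $|q_2|<3$ and hence $|b|\leq1$ on $\Sigma$. The same inequality then bounds $r$ and $Y$ on $\Sigma$, independently of $M$.

Let $k$ be the sum of the first two terms in Eq.~\eqref{e.h}. On $\Sigma$ we have $q,p=O(M^{-1/2})$, so $h''$ differs by $O(M^{-1/2})$ from the Hessian of $k$ in the variables $(q,p)$ alone. Moreover
\[
Mk=\tfrac13Mq^3-\varepsilon G\leq\varepsilon+O(M^{-1/2})\quad\text{on }\Sigma.
\]
Lemma \ref{lem.cassini} and Eq.~\eqref{e.lognorm} give $\lambda_0\leq\sqrt{1+4\varepsilon}+O(M^{-1/2})$. Fix $M$ so large that both upper bounds in item 1 hold.

\emph{The orbit.} Let $z_0$ have $q_2=q_3=1$ and all other coordinates zero. Then $h(z_0)=0$, and $q=p=I=0$ along the orbit. The remaining equations are
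\[
\dot q_2=\kappa\delta q_3p_2,\qquad\dot p_2=-\kappa\delta q_3q_2,\qquad\ddot q_3=\kappa^2(2q_3^3-3q_3^5).
\]
Their solution has $q_3(t)=(1+\kappa^2t^2)^{-1/2}$ and $q_2(t)=\cos(\delta\operatorname{arsinh}\kappa t)$. Define $\tau_j$ by $\delta\operatorname{arsinh}\kappa\tau_j=\frac\pi2+2\pi j$. Then $q_2(\sigma\tau_j)\to y(\sigma)$ uniformly on $[\varepsilon,6]$. So Eq.~\eqref{e.b} and $|b|\leq1$ give Eq.~\eqref{e.tent}, after discarding finitely many $j$. Finally, $e^{\beta(t)}$ is an eigenvalue of $S(t)$, so $\lambda_0\geq1-3\varepsilon>0$.
\end{proof}

\section{Proof of the main Theorems}\label{sec.proofs}

We begin with some reductions common to Theorems \ref{thm.main} and \ref{thm.one}.

Each estimate assumes that a certain quantity is at most $1$, which forces the times to be $O(|\log\hbar|)$. If $\lambda$ is replaced by some $\lambda'\in(\lambda_0,\lambda)$, that quantity becomes $O(\hbar^c)$ with $c>0$, and the estimate for $\lambda'$ implies the one for $\lambda$. So we may assume that the quantity is $O(\hbar^c)$.

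We may take $\hbar$ small, since otherwise the times are bounded and the estimates follow from Assumption \ref{ass} and Eq.~\eqref{e.poly}. By linearity we may take $P$ to be a monomial of degree $k\geq1$. After relabeling the times, its $i$th factor is the coordinate $z_{a_i}$ at time $t_i$.

Finally, let $t_*$ be the midpoint of the interval defining $\ell$. Replacing $H$ by $-H$ reverses time, so we may assume $t_*\geq0$. Then $t_*=T-\ell/2\leq\ell/2$.

\subsection{Proof of Theorem \ref{thm.main}}

\emph{Item 1.} Apply Proposition \ref{pro.trunc}, and then Lemma \ref{lem.product} with $f_i=\chi z_{a_i}$. With $\mu=e^{\lambda\ell/2}$, this gives $F=O^\infty_\mu(1)$ such that
\begin{equation}\label{e.reduce}
\cQ_\hbar-\cC_\hbar=\langle\Op(F)(t_*)\rangle_{\psi_\hbar}-\int(F\circ\Phi_{t_*})\rho+O(\hbar e^{\lambda\ell}).
\end{equation}
We use Proposition \ref{pro.split} with $t=t_*$. Its two scales are
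\[
\mu_1(s)=\mu e^{\lambda(t_*-s)}=e^{\lambda(T-s)},\qquad\mu_2(s)=\hbar^{-1/2}e^{\lambda s}.
\]
If $e^{\lambda T}\leq\hbar^{-1/2}$, take $s=0$. Then $\omega_1\leq2\hbar e^{\lambda T}\leq2\hbar e^{\lambda\ell}$.

Otherwise $\mu_1(0)>\mu_2(0)$, while $\mu_1(t_*)=\mu\leq\hbar^{-1/2}\leq\mu_2(t_*)$. So for some $s\in[0,t_*]$,
\[
\mu_1(s)=\mu_2(s)=\hbar^{-1/4}e^{\lambda T/2}\geq\hbar^{-1/2}.
\]
For this $s$ we have $\omega_1=\omega_2\leq2\hbar^2\mu_1^3=2\hbar^{5/4}e^{3\lambda T/2}$. In both cases Eq.~\eqref{e.main} follows.

\emph{Item 2.} Let $\mu=e^{\lambda T}$, $\vartheta=\sqrt\hbar\mu$, and $f_i=\chi\cdot(z_{a_i}-z_{a_i}(t_i))$. Note that $\omega(\mu)\leq2\vartheta^2$. By Proposition \ref{pro.trunc} and Lemma \ref{lem.egorov}, the first term in Eq.~\eqref{e.fluct} equals $\langle G_1^w\cdots G_k^w\rangle_\psi+O(\hbar^N)$, where
\[
G_i(w)=F_i(z_0+\sqrt\hbar w),\qquad F_i=f_i\circ\Phi_{t_i}+O^\infty_\mu(\vartheta^2).
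\]
The function $w\mapsto f_i(\Phi_{t_i}(z_0+\sqrt\hbar w))$ vanishes at $0$. Its differential there is the linear form $L_i(w)=\sqrt\hbar(S(t_i)w)_{a_i}$, whose coefficients are $O(\vartheta)$. Its derivatives of order two or more are $O(\vartheta^2)$ everywhere. By Taylor's formula,
\[
|\partial^\alpha(G_i-L_i)|\leq C_\alpha\vartheta^2(1+|w|)^2\quad\text{for all }\alpha.
\]
So $\vartheta^{-1}L_i^w$ and $\vartheta^{-2}(G_i-L_i)^w$ are equicontinuous families of operators on $\cS$. Expanding the product gives
\[
\langle G_1^w\cdots G_k^w\rangle_\psi=\langle L_1^w\cdots L_k^w\rangle_\psi+O(\vartheta^{k+1}).
\]
Since $k\geq p_{\min}$ and $\sqrt\hbar\leq\vartheta\leq1$, Eq.~\eqref{e.fluct} follows on taking $N$ large. \qed

\subsection{Proof of Theorem \ref{thm.one}}

Let $\mu$, $F$, $B$ and $B^{\mathrm{cl}}$ be as in Lemma \ref{lem.product}, with $f_i=\chi z_{a_i}$. Then Eq.~\eqref{e.reduce} holds. Put $\delta=\sqrt\hbar\mu=O(\hbar^{c/2})$. Since $t_*\leq\ell/2$,
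\begin{equation}\label{e.delta}
\sqrt\hbar e^{\lambda s}\leq\delta\quad\text{for }0\leq s\leq t_*.
\end{equation}
We show that $\cQ_\hbar-\cC_\hbar=O(\delta|\log\hbar|^C)$. There are three cases.

\emph{Case 1: $dh(z_0)\neq0$.} The idea is to average the state over a short stretch of the flow. It then varies on the scale $\sqrt\hbar$ only through the energy, which is conserved.

By Eq.~\eqref{e.comm}, $\|\Op(f_i)(r)-\Op(f_i)\|\leq C|r|$, and the same holds classically. Hence, uniformly in $\bt$,
\begin{equation}\label{e.lip}
\|B(r)-B\|+\|B^{\mathrm{cl}}\circ\Phi_r-B^{\mathrm{cl}}\|_{L^\infty}\leq C|r|.
\end{equation}
Choose symplectic coordinates $(\theta,h)$ near $z_0$ in which $\Phi_r$ translates $\theta$ by $r$. Let $\rho_0$ be $\rho$ times a fixed bump function, equal to $1$ near $z_0$ and supported inside both this chart and $\Omega$. Fix $\eta\in C_c^\infty(-1,1)$ with $\int\eta=1$, and define
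\[
\bar\rho=\int\eta(r)\,\rho_0\circ\Phi_{-\delta r}\,dr.
\]
We claim that
\begin{equation}\label{e.avg}
\bar\rho\circ\Phi_{-s}=O^1_{\hbar^{-1/2}}(1)\quad\text{for }0\leq s\leq t_*.
\end{equation}

In the chart, $\bar\rho=A(\theta,h)$ is a convolution in $\theta$, so $\|\partial_\theta^a\partial_h^bA\|_{L^1}\leq C\delta^{-a}\hbar^{-b/2}$. By conservation of energy, $\bar\rho\circ\Phi_{-s}=A(\theta\circ\Phi_{-s},h)$ near its support. By the chain rule and Lemma \ref{lem.flow}, a derivative of order $j$ of this function is a sum of terms
\[
\big((\partial_\theta^a\partial_h^bA)\circ\Phi_{-s}\big)\cdot O(e^{\lambda s(j-b)}),\qquad a+b\leq j.
\]
By Eq.~\eqref{e.delta}, each term has $L^1$ norm at most $C(\delta^{-1}e^{\lambda s})^{j-b}\hbar^{-b/2}\leq C\hbar^{-j/2}$. This proves Eq.~\eqref{e.avg}.

Whenever $f\circ\Phi_{-s}=O^1_{\hbar^{-1/2}}(1)$ for all $s$ between $0$ and $t$, Eqs.~\eqref{e.duh}, \eqref{e.R} and \eqref{e.trace} give
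\[
\|\cT(f)(-t)-\cT(f\circ\Phi_{-t})\|_{\tr}\leq C|t|\sqrt\hbar.
\]
We use this first for $f=\rho_0$ and $t=\delta r$, and then for $f=\bar\rho$ and $t=t_*$. Together with Eq.~\eqref{e.lip} and $\|\Op(F)\|\leq C$, it yields
\begin{align*}
\cQ_\hbar&=\int\eta(r)\tr\big(B\cdot\cT(\rho_0)(-\delta r)\big)dr+O(\delta)\\
&=\tr\big(\Op(F)\cdot\cT(\bar\rho)(-t_*)\big)+O(\delta)=\int(F\circ\Phi_{t_*})\bar\rho+O(\delta|\log\hbar|).
\end{align*}
The last integral is $\int B^{\mathrm{cl}}\bar\rho+O(\delta^2)$. By Eq.~\eqref{e.lip} this is $\cC_\hbar+O(\delta)$.

\emph{Case 2: $z_0$ is an equilibrium that is not hyperbolic.} The $2\times2$ matrix $Jh''(z_0)$ has imaginary or zero eigenvalues, so $\|S(s)\|\leq C(1+s)$. Lemma \ref{lem.hepp} applies with $g=0$, $t=t_*$ and $\Delta=O(\sqrt\hbar|\log\hbar|^C)$. Since $W_{\varphi_t}=\widetilde W_t=W_\psi$, Eq.~\eqref{e.reduce} gives the result.

\emph{Case 3: $z_0$ is a hyperbolic equilibrium.} After conjugating by a Weyl operator and a fixed metaplectic operator, we may assume that $z_0=0$ and $h=E+\lambda_1qp+O(|z|^3)$, with $0<\lambda_1<\lambda$.

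We straighten the unstable curve to high order. Fix $m\geq3$ with $\delta^{m-1}=O(\hbar)$. There is a real polynomial $\phi(q)=O(q^3)$ such that
\[
h(q,\phi'(q))=E+O(q^m).
\]
Indeed, if $\phi'=\sum_{j\geq2}c_jq^j$, the coefficient of $q^{j+1}$ on the left is $\lambda_1c_j$ plus a polynomial in $c_2,\dots,c_{j-1}$.

Let $\Gamma=e^{i\phi(q_\hbar)/\hbar}$ and $\Theta(q,p)=(q,p+\phi'(q))$. Then $\Gamma^*H_\hbar\Gamma$ is a polynomial Hamiltonian with symbol $h\circ\Theta$ and flow $\Theta^{-1}\circ\Phi_t\circ\Theta$. Apply Remark \ref{rem.short} to the Hamiltonian $-\phi(q)$. This gives $\Gamma^*\Op(F)\Gamma=\Op(F')+O(\hbar)$, where $F'=F\circ\Theta+O(\delta^2)$ in $L^\infty$. Since $\phi=O(q^3)$, we also have
\[
\|\Gamma^*\psi-\psi\|+\|\rho\circ\Theta-\rho\|_{L^1}=O(\sqrt\hbar).
\]
So, at the cost of $O(\delta)$, we may replace $H_\hbar$ by $\Gamma^*H_\hbar\Gamma$, $\Phi_t$ by $\Theta^{-1}\circ\Phi_t\circ\Theta$, and $F$ by $F'$ on the right side of Eq.~\eqref{e.reduce}.

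Now use Lemma \ref{lem.hepp} with $g=0$ for the new Hamiltonian. Here $\Psi_s(u,v)=(\xi_+u,\xi_-v)$ with $\xi_\pm=\sqrt\hbar e^{\pm\lambda_1s}$, so that
\[
\xi_+\xi_-=\hbar,\qquad\xi_-\leq\sqrt\hbar\leq\xi_+\leq\delta.
\]
A monomial $\hbar^jq^ap^b$ of the full symbol contributes a multiple of $\hbar^{j-1}\xi_+^a\xi_-^b$ to $|K_s|+|K'_s|$. For $j\geq1$ and $a+b\geq1$ this is $O(\delta)$. For $j=0$ only terms with $a+b\geq3$ contribute. They are $O(\delta)$ if $a,b\geq1$, and $O(\sqrt\hbar)$ if $a=0$. If $b=0$ then $a\geq m$, and they are again $O(\delta)$. So $\Delta=O(\delta|\log\hbar|)$, and we conclude as in Case 2. \qed

\subsection{Proof of Theorem \ref{thm.sharp}}

\emph{Item 1.} Take $h$, $z_0$ and $\tau=\tau_j$ from Proposition \ref{pro.example}, with $\varepsilon$ small. Below, $O(\varepsilon)$ has an absolute constant, and estimates hold for large $j$. Define $\hbar=\hbar_j$ and $g$ by
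\[
g(t)=\sqrt\hbar\int_0^te^{3\beta(s)}ds,\qquad g(3\tau)=1.
\]
By Eq.~\eqref{e.tent}, $|\log\hbar|=(6+O(\varepsilon))\tau$. Put $\xi_\pm(t)=\sqrt\hbar e^{\pm\beta(t)}$. Along the orbit, $Jh''=\operatorname{diag}(\dot\beta,-\dot\beta)\oplus\kappa JG''$. Hence
\[
\Psi_t(w)=z(t)+\big(\xi_+u,\ \xi_-v,\ \sqrt\hbar S'(t)w'\big),\qquad\|S'(t)\|\leq e^{\varepsilon t},
\]
where $S'(t)$ is the block of $S(t)$ acting on $Y$.

Fix a small $\varrho>0$. By Eq.~\eqref{e.tent}, $\xi_-(3\tau)\to0$, $\xi_-(6\tau)\to\infty$, and $\dot\xi_-\geq\frac12\xi_-$ in between. Let $t_j\in[3\tau,6\tau]$ be the time with $\xi_-(t_j)=\varrho$. Then
\begin{equation}\label{e.tj}
t_j=(5+O(\varepsilon))\tau,\qquad\int_{3\tau}^{t_j}\xi_-\,dt\leq2\varrho.
\end{equation}
In particular $\lambda_0t_j\leq(\frac56+O(\varepsilon))|\log\hbar|\leq\gamma|\log\hbar|$, provided $\varepsilon$ was chosen small enough.

\emph{Step 1: the interval $[0,3\tau]$.} Here $\xi_\pm\leq e^{(-2+O(\varepsilon))\tau}$ and $\sqrt\hbar\|S'\|\leq e^{(-3+O(\varepsilon))\tau}$. The cubic term in Eq.~\eqref{e.h} contributes $-\xi_+^3u^3/(3\hbar)=-\frac13\dot gu^3$ to $K_t$. The terms involving $b$, $M$ and $G$ contribute coefficients of size
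\[
O(\sqrt\hbar\|S'\|),\qquad O\big(\hbar^{-1}\max(\xi_+,\xi_-)^4\big),\qquad O(\sqrt\hbar\|S'\|^3),
\]
respectively. All three are $O(e^{-\tau})$, and $K_t'=0$. So Lemma \ref{lem.hepp} applies at time $3\tau$, with $\Delta\to0$.

Next take $\lambda=1+4\varepsilon$, so that $e^{\lambda(t_j-3\tau)}=\hbar^{-1/3+O(\varepsilon)}$. By Lemma \ref{lem.egorov}, $\Op(\chi p^3)(t_j-3\tau)=\Op(F)+o(1)$ in norm, where $F=(\chi p^3)\circ\Phi_{t_j-3\tau}+o(1)$ in $L^\infty$. In particular $\|\Op(F)\|\leq C$. Proposition \ref{pro.trunc} and Lemma \ref{lem.hepp} now give
\begin{equation}\label{e.diff}
\cC_\hbar(p^3,t_j)-\cQ_\hbar(p^3,t_j)=\int F_j\,(\widetilde W-W_\varphi)+o(1),
\end{equation}
where
\[
F_j=(\chi p^3)\circ\Phi_{t_j-3\tau}\circ\Psi_{3\tau},\qquad\varphi=e^{ix_1^3/3}\psi,\qquad\widetilde W(w)=W_\psi(u,v-u^2,w').
\]

\emph{Step 2: the interval $[3\tau,t_j]$.} Let $|w|\leq\varrho^{-1/4}$ and put
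\[
\zeta(t)=\frac{\Phi_{t-3\tau}(\Psi_{3\tau}(w))-z(t)}{\xi_-(t)},\qquad\zeta_0=(0,v,0).
\]
Since $\beta(3\tau)\leq(-1+3\varepsilon)\tau$, we have $\zeta(3\tau)=\zeta_0+o(1)$, uniformly in $w$. As long as $\xi_-|\zeta|\leq1$,
\[
\dot\zeta=\big[\operatorname{diag}(2\dot\beta,0)\oplus(\kappa JG''+\dot\beta)\big]\zeta+O(\xi_-|\zeta|^2).
\]
The matrix in brackets annihilates $\zeta_0$. Its symmetric part is non-positive, because $\dot\beta\leq-\frac12$ and $\kappa\|G''\|\leq\varepsilon$. So, as long as $|\zeta|\leq2\varrho^{-1/4}$, Eq.~\eqref{e.tj} gives
\[
|\zeta-\zeta_0|\leq o(1)+C\varrho^{1/2},
\]
with $C$ independent of $\varrho$. For small $\varrho$, a continuity argument shows that this bound holds up to time $t_j$. The endpoint lies within $2\varrho^{3/4}$ of $\Sigma$, where $\chi=1$. Therefore
\[
F_j(w)=\varrho^3\big(v+O(\varrho^{1/2})\big)^3\quad\text{for }|w|\leq\varrho^{-1/4}.
\]
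The $F_j$ are uniformly bounded, and $\widetilde W$ and $W_\varphi$ are Schwartz functions. So the remaining $w$ contribute $O(\varrho^4)$ to Eq.~\eqref{e.diff}.

\emph{Step 3: the third moments.} Let $x_\pm=x\pm\frac\theta2e_1$. Since $(x_1+\frac\theta2)^3-(x_1-\frac\theta2)^3=3\theta x_1^2+\frac14\theta^3$,
\begin{align*}
\int e^{i\theta v}W_\varphi=\int\varphi(x_+)\overline{\varphi(x_-)}\,dx&=e^{i\theta^3/12}\int e^{i\theta x_1^2}\psi(x_+)\overline{\psi(x_-)}\,dx\\
&=e^{i\theta^3/12}\int e^{i\theta v}\widetilde W.
\end{align*}
Comparing the coefficients of $\theta^3$ gives $\int v^3(\widetilde W-W_\varphi)=\frac12$, whatever $\psi$ is. So the right side of Eq.~\eqref{e.diff} equals $\varrho^3(\frac12+O(\varrho^{1/2}))+o(1)$. Choosing $\varrho$ small proves item 1.

\emph{Item 2.} Let $h=qp+\frac14(q^2+p^2)^2$ and $z_0=0$. Lemma \ref{lem.ell} applies. Lemma \ref{lem.cassini} and Eq.~\eqref{e.lognorm} give $\lambda_0\leq1$, and the saddle at the origin gives $\lambda_0\geq1$.

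For $0<\hbar<\varrho^2<1$ define $t=t_\hbar$ by $\sqrt\hbar e^t=\varrho$. Then $\ell=2t\leq|\log\hbar|$. The vector $\zeta(s)=\Phi_s(\sqrt\hbar w)/(\sqrt\hbar e^s)$ satisfies
\[
\dot\zeta=\operatorname{diag}(0,-2)\zeta+O(\hbar e^{2s}|\zeta|^3).
\]
If $\varrho|w|$ is small, a continuity argument gives $|\zeta|\leq2|w|$ on $[0,t]$, and so $\zeta_1(t)=u+O(\varrho^2|w|^3)$. The same argument applies to $p$ backwards in time. Hence, for each $w$,
\[
X(w):=\varrho^{-1}\big(q\circ\Phi_t,\ p\circ\Phi_{-t}\big)(\sqrt\hbar w)\longrightarrow w\quad\text{as }\varrho\downarrow0,
\]
uniformly in $\hbar<\varrho^2$.

For odd $\psi$ we have $W_\psi(0)=-1/\pi$. So there is a real $f\in C_c(\R^2)$ with $\int f^2W_\psi<0$. By dominated convergence we can fix $\varrho$ and $c>0$ with $\int f(X)^2W_\psi\leq-2c$ for all $\hbar<\varrho^2$.

By Eq.~\eqref{e.poly}, $X$ stays in a fixed compact set when $|w|\leq\hbar^{-1/2}$. The other values of $w$ contribute $O(\hbar^\infty)$ to the integral of any polynomially bounded function of $X$ against $W_\psi$. So Weierstrass' theorem gives a real polynomial $f_0$ with $\int f_0(X)^2W_\psi\leq-c$ for small $\hbar$.

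Let $P_0$ be any non-commutative ordering of $f_0(q/\varrho,p/\varrho)$, with $q$ taken from the first block and $p$ from the second. For $P=P_0^*P_0$ we have $\cC_\hbar(P,\bt_\hbar)\leq-c$. On the other hand $\cQ_\hbar(P,\bt_\hbar)$ is a squared norm, hence non-negative. \qed

\begin{remark}\label{rem.two}
Item 1 of Theorem \ref{thm.sharp} also holds for $n=2$ if $z_0\in\Sigma$ is allowed to depend on $j$. In Proposition \ref{pro.example} take $I=\frac12(q_2^2-1)$ and $G=p_2^2-I^2+I^{2L}$, with $L\geq2$ large. Choose $b$ with $|b|\leq1$ on $[-3,3]$ and $\pm b(\pm1)>1-\varepsilon/2$. Again $G\geq\frac12I^{2L}-1$, so the bound on $\lambda_0$ is proved as before, and Lemma \ref{lem.ell} applies with $p_2$ given weight $\frac12$. The set $\{G=0\}$ contains an orbit with $q_2(0)=0$ and $q_2(t)\to\pm1$ as $t\to\mp\infty$. Let $z_0$ be its position at time $-\tau_j$, for any sequence $\tau_j\to\infty$. Then Eq.~\eqref{e.tent} holds for large $j$, and the rest of the proof is unchanged.
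\end{remark}

\end{document}
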